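\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exemple}[subsection]{Example}
\numberwithin{equation}{subsection}
\newcommand{\bk}{\overline{k}}
\newcommand{\bs}{\overline{s}}
\newcommand{\be}{\overline{\eta}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
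\newcommand{\N}{\mathcal{N}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}

\title{Geometric local $\varepsilon$-factors by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guignard attached local $\varepsilon$-factors to twisted $\ell$-adic sheaves on
henselian traits of equal characteristic $p \neq \ell$ with perfect residue field, and
characterized them by a list of axioms. We give a short proof of his theorem. The
independence of the uniformizer and the induction formula both follow from one change of
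variable formula, which we prove directly in every rank, by pushing a sheaf forward along
an explicit rational function on the projective line. Brauer's theorem is needed only for
uniqueness. The product formula on an arbitrary curve follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{history}
For a local field with finite residue field, local constants were defined by Tate in
rank $1$, and by Langlands and Deligne \cite{De73}, after work of Dwork, in any rank. In
equal characteristic, Laumon \cite{La87} expressed them through his local Fourier
transform, and proved that their product computes the determinant of the cohomology of an
$\ell$-adic sheaf on a curve. The theory has been extended to all perfect residue fields
in two ways: by Yasuda \cite{Ya1,Ya2,Ya3}, who reduces to finite residue fields, and by
Guignard \cite{Gu}, who starts from a cohomological formula.

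In all these works the induction formula rests on relations between factors of rank $1$,
which are carried over to higher rank by Brauer's theorem. This is also the plan of the
recent purely local treatment of the classical case by Ueda \cite{Ue1,Ue2}. Guignard notes
in (\cite{Gu}, 1.2) the absence of a direct proof of the induction formula for Laumon's
cohomological expression. We give here such a proof for Guignard's own expression, and
with it a short proof of the main theorem of \cite{Gu}.

\subsection{}\label{axioms}
We begin with the statement. Fix a perfect field $k$ of characteristic $p>0$, an algebraic
closure $\bk$, a prime $\ell \neq p$ and a non trivial character
$\psi : \mathbb{F}_p \to \Zl^{\times}$. The coefficient ring $\Lambda$ is one of $\Fl$,
$\Zl$, $\Ql$. We consider quadruples $(T,\F,\omega,\bs)$ made of
\begin{itemize}
\item a henselian trait $T$ over $k$, with maximal ideal $\m$, generic point
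$j : \eta \to T$, and closed point $s$ finite over $k$;
\item a $\bk$-point $\bs$ above $s$, with Galois group $G_s = \Gal(\bs/s)$;
\item a meromorphic $1$-form $\omega \neq 0$ on $T$, of valuation $v(\omega)$;
\item a constructible $\Lambda$-sheaf $\F$ on $T$, twisted (cf.\ \ref{twisted}) by a
\emph{unitary} cocycle $\mu$ on $G_s$, that is, a continuous $2$-cocycle with values in a
finite subgroup of $\Lambda^{\times}$.
\end{itemize}
Writing $\rk(\F)$ for the generic rank and $\sw$ for the Swan conductor, we put
\[
a(T,\F) = \rk(\F) + \sw(\F_{\be}) - \rk(\F_{\bs}), \qquad
a(T,\F,\omega) = a(T,\F) + \rk(\F) v(\omega).
\]
Following (\cite{Gu}, 1.6), a \emph{theory of twisted $\ell$-adic local
$\varepsilon$-factors} over $k$ is a family of maps
$\varepsilon_{\bs}(T,\F,\omega) : G_s \to \Lambda^{\times}$, one for each quadruple,
subject to the following conditions.
\begin{itemize}
\item[$(i)$] Isomorphic quadruples give the same map.
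\item[$(ii)$] Each map is continuous, with values in the units of a finitely generated
$\Z_{\ell}$-subalgebra of $\Lambda$.
\item[$(iii)$] The map is multiplicative in short exact sequences of sheaves twisted by a
given cocycle.
\item[$(iv)$] For $\F$ supported on $s$, it is $\det(\F_{\bs})^{-1}$.
\item[$(v)$] Given $\omega$ and a finite generically \'etale morphism of traits
$f : T' \to T$, there is a homomorphism $\lambda_f(\omega) : G_s \to \Zl^{\times}$ such
that every sheaf $\F$ on $T'$, twisted by any unitary cocycle on $G_s$, satisfies
\[
\varepsilon_{\bs}(T,f_*\F,\omega) = \lambda_f(\omega)^{\rk(\F)}\,
\delta_{s'/s}^{a(T',\F,f^*\omega)}\,
\Ver_{s'/s}\left(\varepsilon_{\bs'}(T',\F,f^*\omega)\right).
\]
Here $\delta_{s'/s}$ is the signature and $\Ver_{s'/s}$ the transfer (cf.\ \ref{transfer}).
\item[$(vi)$] For $\F = j_!\M$, with $\M$ of rank $1$ and Swan conductor $\nu-1$, the map
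is
\[
\det H_c^{\nu}\left(\Pic^{\nu+v(\omega)}(T,\nu s)_{\bs},\
\chi_{\M} \otimes \Lc_{\psi}\{\Res_{\omega}\}(-v(\omega))\right).
\]
Here $\Pic^d(T,\nu s)$ is the $s$-scheme of generators $u$ of $\m^{-d}/\m^{\nu-d}$, the
function $\Res_{\omega}$ is $u \mapsto \Res(u\omega)$, and $\chi_{\M}$ is given by
geometric class field theory (cf.\ \ref{localcft}).
\item[$(vii)$] For $\G$ lisse on $T$, twisted by any unitary cocycle,
\[
\varepsilon_{\bs}(T,\F \otimes \G,\omega) =
\det(\G_{\bs})^{a(T,\F,\omega)}\, \varepsilon_{\bs}(T,\F,\omega)^{\rk(\G)}.
\]
\item[$(viii)$] The maps are compatible with the changes of coefficients $\Zl \to \Ql$ and
$\Zl \to \Fl$.
\end{itemize}

\begin{teo}[\cite{Gu}, Th.\ 1.7; cf.\ \ref{existence} and \ref{uniqueness}]\label{main}
There is exactly one theory of twisted $\ell$-adic local $\varepsilon$-factors over $k$.
It has two further properties.
\begin{itemize}
\item[$(viii')$] The map $\varepsilon_{\bs}(T,\F,\omega)$ is the same for all choices of
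the base field $k \subseteq k(s)$.
\item[$(ix)$] If $\F$ is twisted by $\mu$, then
$\varepsilon = \varepsilon_{\bs}(T,\F,\omega)$ satisfies
\[
\varepsilon(g)\varepsilon(h) = \mu(g,h)^{a(T,\F,\omega)}\varepsilon(gh)
\qquad (g,h \in G_s).
\]
\end{itemize}
\end{teo}

One more page gives the product formula.

\begin{teo}[\cite{Gu}, Th.\ 1.9; cf.\ \ref{productproof}]\label{product}
Assume that $\Lambda$ is $\Fl$ or $\Ql$. Let $X$ be a connected smooth projective
$k$-curve, such that $X_{\bk}$ has $N$ components, of genus $g$. For every meromorphic
$1$-form $\omega \neq 0$ on $X$, and every constructible $\Lambda$-sheaf $\F$ on $X$
twisted by a unitary cocycle on $\Gal(\bk/k)$,
\[
\det R\Gamma(X_{\bk},\F)^{-1} = \cyc^{N(g-1)\rk(\F)} \prod_{x \in |X|}
\delta_{x/k}^{a(X_{(x)},\F)}
\Ver_{x/k}\left(\varepsilon_{\overline{x}}(X_{(x)},\F,\omega)\right),
\]
and almost all factors are trivial.
\end{teo}

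\subsection{}\label{method}
We keep Guignard's definition. A sheaf $\F$ on $\Spec k[[t]]$ extends, by a theorem of
Gabber and Katz, to a sheaf $\E$ on the affine line which is lisse away from $0$ and tame
at infinity, and the $\varepsilon$-factor for $\omega = dt$ is
\[
e(\F) = \det R\Gamma_c(\A^1_{\bk}, \E \otimes \Lc_{\psi}\{-t\})^{-1}.
\]
The new step is a direct proof of the formula
\begin{equation}\label{introformula}
e(f_*\F) = e(f_*\Lambda)^{\rk(\F)}\, \langle \det \F_{\eta}, f' \rangle\, e(\F),
\end{equation}
for any series $f \in tk[[t]]$ with derivative $f' \neq 0$, where the bracket is the symbol
of local class field theory. For $f$ of valuation $1$ this is the independence of the
uniformizer, and in general it is the induction formula.

Both sides of \eqref{introformula} depend only on a finite jet of $f$, so that we may take
$f = t + P(t)/(1-t^n)$ with $\deg P < n$. Then $e(\F)$ is also the global
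$\varepsilon$-factor of the sheaf $f_*(\E \otimes \Lc_{\psi}\{-t\})$ on the projective
line, and an argument of Laumon splits it into local terms, indexed by the points $z$ of
the source. The term at $0$ is $e(f_*\F)$, and the term at infinity is trivial. At any
other point $\E$ is lisse, and the term is $\det(\E_z)^{v_z(f')}$, up to a factor which
depends on $\E$ only through its rank. The product of these determinants is
$\langle \det \F_{\eta}, f' \rangle^{-1}$ by the definition of the symbol.

As for $(vi)$, it comes from the observation that $\Pic^{\nu}(T,\nu s)$ is the $\nu$-th
symmetric power of $\Gm$.

\subsection{}\label{comparison}
In this way we dispense with the following parts of the proof of Theorem \ref{main} in
\cite{Gu}: the Brauer and Clifford theory of twisted groups (\S2), the Gabber-Katz theory
on covers of the line (\S4), the classification of multiplicative sheaves on vector groups
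and Witt vectors together with the case by case computation of the groups in $(vi)$
(\S\S6--7), and Deligne's product formula in rank $1$ on arbitrary curves (\S8). We use
neither the theory over finite fields, nor the structure theory of local Fourier
transforms.

Besides basic \'etale cohomology, including vanishing cycles (which \cite{Gu} uses only for
Theorem \ref{product}) and the formulas of \ref{conv}, we quote four results, all of which
are also used in \cite{Gu}. They are the Gabber-Katz theorem \ref{GK}, geometric class
field theory \ref{cft}, the symmetric K\"unneth formula \eqref{kunneth}, and, for
uniqueness alone, Brauer's theorem \ref{brauer}. For Theorem \ref{main}, class field theory
is needed only on the projective line, where it serves to define $\chi_{\M}$.

Several ideas are borrowed. Proposition \ref{key} is a version of Laumon's argument with
the determinant of a Fourier transform (\cite{La87}, \S3; see also \cite{Ka88}). Lemma
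\ref{vanishing}, which we prove by hand, is contained in the results of \cite{KL} and
\cite{La87}. Proving a local identity by a global one in which all other places are
understood is the strategy of \cite{De73}. The use of symmetric powers to compute
determinants is Deligne's \cite{De74}; see \cite{OR} for its development in higher rank.
The construction of $\chi_{\M}$ from the global theory follows (\cite{Gu}, \S5), and
Lemma \ref{generation} adapts the classical proof that supersolvable groups are monomial.
Finally, \cite{Gu2} deduces from the product formula that the determinant of cohomology
depends only on local data. We go in the opposite direction, starting from a statement of
this kind on the line.

\subsection{}
Section \ref{secprelim} recalls twisted sheaves and Gabber-Katz extensions. In Section
\ref{secline} we factor determinants of cohomology on the line. Section \ref{seccft}
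introduces the symbol, and Section \ref{secchange} proves \eqref{introformula}. The
existence and the uniqueness in Theorem \ref{main} are proved in Sections \ref{secexist}
and \ref{secunique}, and Theorem \ref{product} in Section \ref{secproduct}.

\subsection{Conventions and notation}\label{conv}
Sheaves are constructible, and are defined over a finite extension of $\mathbb{F}_{\ell}$,
$\Z_{\ell}$ or $\mathbb{Q}_{\ell}$. The ranks and determinants in \ref{axioms} presuppose
that $\Zl$-sheaves have free stalks; see Remark \ref{torsion} for torsion. Unless otherwise
stated, $\Lambda$ is from now on $\Fl$ or $\Ql$.

We write $\A = \Spec k[t] \subset \PP$ for the affine and projective lines, $\cyc$ for the
cyclotomic character of $G_k = \Gal(\bk/k)$, and $\M\{h\}$ for the inverse image of a sheaf
$\M$ by a function $h$. The Artin-Schreier sheaf is $\Lc_{\psi}$, and we put
$\Lc = \Lc_{\psi}\{-t\}$. For a curve $X$, we denote by $|X|$ its set of closed points, by
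$X_{(x)}$ its henselization at $x$, and by $\eta_x$ the generic point of $X_{(x)}$.
Restrictions to $X_{(x)}$ are usually left implicit. For $\F$ in the Grothendieck group
$K_0(X)$ of sheaves on $X$, we put
\[
\varepsilon(X,\F) = \det R\Gamma_c(X_{\bk},\F)^{-1}.
\]

A \emph{trait} is always as in \ref{axioms}. It is an $s$-scheme in a unique way, and a
uniformizer identifies its completion with $\Spec k(s)[[t]]$. Completion does not change
the category of sheaves, and we pass to it freely.

We use the Grothendieck-Ogg-Shafarevich formula (\cite{SGA5}, X), which says that
$\chi_c(U,\F) = \rk(\F)\chi_c(U) - \sum_{x \notin U} \sw_x(\F)$ for $\F$ lisse on a smooth
connected curve $U$ over $\bk$. We also use the formula for the conductor of an induced
representation (\cite{SeCL}, VI \S2), in the form
\begin{equation}\label{conductor}
a(T,f_*\F,\omega) = [s':s]\, a(T',\F,f^*\omega),
\end{equation}
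where $f : T' \to T$ is finite and generically \'etale.

\section{Twisted sheaves and Gabber-Katz extensions}\label{secprelim}

\subsection{}\label{twisted}
It is convenient to trade cocycles for central extensions. Let $Q$ be a profinite central
extension of $G_k$ by a finite group $Z$. Choose an open normal subgroup $Q'$ of $Q$ which
meets $Z$ trivially, and let $k'$ be its fixed field in $\bk$. A \emph{$Q$-sheaf} on a
$k$-scheme $X$ is a sheaf on $X_{k'}$, equivariant under the finite group $Q/Q'$. By Galois
descent this notion is independent of $Q'$, and for $Z=1$ it is that of a sheaf on $X$.
Inverse and direct images, tensor products, cohomology groups and vanishing cycles inherit
the action by functoriality. Lissity, tameness, ranks and conductors refer to the sheaf on
$X_{k'}$.

A lisse $Q$-sheaf on a connected scheme $X$ is a representation of
$\pi_1(X) \times_{G_k} Q$. In particular, on a finite extension $x$ of $\Spec(k)$ with a
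chosen $\bk$-point, it is a representation of the inverse image $Q_x$ of $G_x$. On an
$x$-scheme, $Q$-sheaves are the same as $Q_x$-sheaves, so that we may replace $(k,Q)$ with
$(k(x),Q_x)$.

Let $\mu$ be a normalized continuous cocycle on $G_k$ with values in a finite subgroup $Z$
of $\Lambda^{\times}$. Let $Q$ be $Z \times G_k$, with the law
$(\zeta,g)(\zeta',h) = (\zeta\zeta'\mu(g,h),gh)$. The \emph{$\mu^n$-twisted sheaves} of
\cite{Gu} are exactly the $Q$-sheaves on which each $\zeta \in Z$ acts by $\zeta^n$: the
structure isomorphism attached to $g$ is the action of $(1,g)$. A character $\theta$ of $Q$
is regarded as the map $g \mapsto \theta(1,g)$ on $G_k$. If $\theta(\zeta) = \zeta^n$ on
$Z$, this map satisfies
\begin{equation}\label{coboundary}
\theta(g)\theta(h) = \mu(g,h)^n\theta(gh).
\end{equation}

\emph{From now on $Q$ is fixed, ``sheaf'' means $Q$-sheaf, and all determinants are
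characters of $Q$ or of some $Q_x$.} Our constructions commute with inflation along a
morphism of extensions. Thus the choice of $Z$ does not matter, and two cocycles are treated
at once by taking the fiber product of their extensions.

\subsection{}\label{transfer}
Let $q : Y' \to Y$ be finite \'etale. We put $\delta_{Y'/Y} = \det(q_*\Lambda)$, whose
square is trivial. For $\M$ lisse of rank $1$ on $Y'$, let $\Ver_{Y'/Y}(\M)$ be its norm,
the lisse sheaf of rank $1$ whose stalk at a geometric point $y$ is
$\bigotimes_{q(y')=y}\M_{y'}$. This operation is multiplicative, transitive, and compatible
with base change. For $\F$ lisse of rank $r$ on $Y'$, we have
\begin{equation}\label{detind}
\det(q_*\F) = \delta_{Y'/Y}^{r} \Ver_{Y'/Y}(\det \F),
\end{equation}
since permuting blocks of size $r$ changes a determinant by the $r$-th power of the
signature. For spectra of fields and $r=1$, formula \eqref{detind} is the definition of the
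twisted transfer in \cite{Gu}.

\begin{teo}[Gabber-Katz; \cite{Ka86}, 1.4.1]\label{GK}
Let $\eta = \Spec k((t))$. The homomorphism from $G_{\eta} = \Gal(\be/\eta)$ to
$\pi_1(\mathbb{G}_{m,k},\be)$ has a continuous retraction, which commutes with the
projections to $G_k$ and is trivial on the wild inertia at $\infty$.
\end{teo}

\subsection{}\label{extension}
Let $\F$ be a sheaf on $\Spec k[[t]]$. A \emph{tame extension} of $\F$ is a sheaf on $\A$
which restricts to $\F$, is lisse on $\Gm$, and is tame at $\infty$. We obtain one by
pulling back $\F_{\be}$ along the retraction and keeping the stalk $\F_{\bs}$. This
construction is exact, preserves the twist, and commutes with change of coefficients.

The affine line over $\bk$ has no non trivial connected tame cover. Hence:
\begin{equation}\label{rigid}
\parbox{0.8\textwidth}{a lisse sheaf of rank $1$ on $\PP$ minus a rational point, which is
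tame at this point and has trivial stalk at another rational point, is trivial.}
\end{equation}
In particular a sheaf of rank $1$ on $\eta$ has, up to isomorphism, only one lisse
extension to $\Gm$ which is tame at $\infty$.

\section{Determinants of cohomology on the line}\label{secline}

\begin{prop}\label{key}
Let $\G \in K_0(\A)$. Assume that its restriction to $\A_{(x)}$ is a $\Z$-linear
combination of lisse sheaves for every $x \in |\A|$, and that its restriction to
$\eta_{\infty}$ is a $\Z$-linear combination of tame sheaves. Then
$\varepsilon(\A,\G \otimes \Lc) = 1$.
\end{prop}

The proof is given in \ref{keyproof}, after a lemma on vanishing cycles.

\subsection{}\label{fourier}
Let $\A' \subset \PP'$ be a second line, with coordinate $t'$, and let $\pr,\pr'$ be the
projections of $\PP \times \PP'$. Let $\K$ be the extension by zero of
$\Lc_{\psi}\{-tt'\}$ from $\A \times \A'$ to $\PP \times \PP'$. For a sheaf $\G$ on $\PP$,
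put $\widehat{\G} = R\pr'_*(\pr^{-1}\G \otimes \K)$. For $y \in |\PP'|$, proper base change
gives a distinguished triangle (\cite{SGA7}, XIII 2.1)
\begin{equation}\label{triangle}
\widehat{\G}_{\overline{y}} \to \widehat{\G}_{\be_y} \to
R\Gamma\left(\PP_{\overline{y}}, R\Phi(\pr^{-1}\G \otimes \K)\right) \to,
\end{equation}
where $R\Phi$ denotes the vanishing cycles of $\pr'$ at $y$.

For $x \in |\PP|$, let $\Phi_{x,y}(\G)$ be the sum of the stalks of
$R\Phi(\pr^{-1}\G \otimes \K)$ at the points of $\PP_{\overline{y}}$ above $x$. It is
computed on $\PP_{(x)} \times \PP'$, and is therefore defined for any sheaf $\G$ on
$\PP_{(x)}$. Over $\bk$ such a sheaf extends to $\PP$ by \ref{extension}, so that the
cohomology of $\Phi_{x,y}(\G)$ is finite dimensional (\cite{SGA412}, Th.\ finitude, 3.2).
We thus get a homomorphism $K_0(\PP_{(x)}) \to K_0(\eta_y)$.

The only acyclicity result that we need is (\cite{SGA412}, Th.\ finitude, 2.16):
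\begin{equation}\label{acyclic}
\parbox{0.8\textwidth}{the second projection of a product of two curves has no vanishing
cycles at a point near which the sheaf is the tensor product of a lisse sheaf and of a sheaf
coming from the first factor.}
\end{equation}

\begin{lem}\label{vanishing}
Let $\G$ be a sheaf on $\PP_{(x)}$.
\begin{itemize}
\item[$(a)$] If $x \neq \infty$ and $y \neq \infty$, then $\Phi_{x,y}(\G) = 0$.
\item[$(b)$] If $x \neq \infty$ and $\G$ is lisse, or if $x = \infty$ and $\G$ is tame,
then $\Phi_{x,\infty}(\G) = 0$.
\item[$(c)$] If $x = \infty$ and $\G$ is tame, then $\Phi_{\infty,y}(\G)$ vanishes for
$y \neq 0,\infty$, and has tame cohomology for $y=0$.
\end{itemize}
\end{lem}

These statements are geometric, so let $k = \bk$ and $Q=1$. Part $(a)$ is \eqref{acyclic}.
In $(b)$ and $(c)$, d\'evissage allows us to assume that $\G = \Lambda$ when
$x \neq \infty$. When $x=\infty$, since tame inertia is abelian, we may assume that $\G$ is
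the extension by zero of a Kummer sheaf $\M$, that is, of a tame lisse sheaf of rank $1$ on
$\Gm$. Recall that $\M\{h_1h_2\} \cong \M\{h_1\} \otimes \M\{h_2\}$.

To prove $(b)$, make the radicial base change $t' = w^{-p}$, which does not affect
vanishing cycles, and consider the finite morphism
\[
\phi : \PP^1 \times \A^1 \to \PP \times \A^1, \qquad
(u,w) \mapsto (t,w) = (u^p - w^{p-1}u,\ w).
\]
It is invariant under the action $u \mapsto u + cw$ of $c \in \mathbb{F}_p$. Where
$w \neq 0$ and $t \neq \infty$ it is the Artin-Schreier torsor, because
$(u/w)^p - u/w = tt'$. Its other geometric fibers consist of one point. Hence $\K$ is the
component of $\phi_*\Lambda$ on which $\mathbb{F}_p$ acts by a certain non trivial
character, and $\pr^{-1}\G \otimes \K$ is a direct summand of
$\phi_*\phi^{-1}\pr^{-1}\G$. As $\phi$ is finite, it suffices to show that
$\phi^{-1}\pr^{-1}\G$ has no vanishing cycles for the function $w$ at the point above
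$(x,0)$. For $x \neq \infty$ this sheaf is constant. For $x = \infty$ it is, near the point
in question,
\[
\M\{u^p\} \otimes \M\{1-(w/u)^{p-1}\},
\]
where the first factor is extended by zero along $u=\infty$ and the second is lisse. In
both cases \eqref{acyclic} applies.

To prove $(c)$, note that by $(a)$ and \eqref{triangle} the complex $\Phi_{\infty,y}(\G)$
is the cone of $\widehat{\G}_{\overline{y}} \to \widehat{\G}_{\be_y}$ for $y \neq \infty$.
The substitution $t \mapsto t/t'$ identifies the restriction of $\widehat{\G}$ to $\Gm$
with $\M^{-1} \otimes R\Gamma_c(\Gm,\M \otimes \Lc)$, which is lisse, and tame at $0$. This
gives $(c)$. \qed

\subsection{}\label{keyproof}
We can now prove Proposition \ref{key}. Extend $\G$ by zero to $\PP$. By \ref{vanishing}$(a)$
and $(b)$, the vanishing cycles in \eqref{triangle} have finite support for any sheaf on
$\PP$. Therefore
\[
[\widehat{\G}_{\be_y}] - [\widehat{\G}_{\overline{y}}] =
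\sum_{x \in |\PP|} [\Phi_{x,y}(\G)] \qquad \text{in } K_0(\eta_y).
\]
By the hypothesis and the lemma, the right side is zero for $y \neq 0$, and is a combination
of tame classes for $y=0$. So the determinant of the generic fiber of $\widehat{\G}$ extends
to a lisse sheaf of rank $1$ on $\PP' \setminus \{0\}$, tame at $0$, whose stalk at each
$y \neq 0$ is $\det \widehat{\G}_{\overline{y}}$. Its stalk at $\infty$ is trivial, because
$\K$ vanishes above this point. By \eqref{rigid}, its stalk at $1$ is trivial too, and this
stalk is $\varepsilon(\A,\G \otimes \Lc)^{-1}$. \qed

\begin{defi}\label{defe}
Let $\F$ be a sheaf on a trait $T$, and let $\pi$ be a uniformizer. Take $k(s)$ as base
field, identify the completion of $T$ with $\Spec k(s)[[t]]$ by $t = \pi$, and choose a
tame extension $\E$ of $\F$. We define the character $e_{\pi}(\F)$ of $Q_s$ by
\[
e_{\pi}(\F) = \det R\Gamma_c(\A^1_{\bs}, \E \otimes \Lc)^{-1}.
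\]
\end{defi}

It does not depend on $\E$, since Proposition \ref{key} applies to the difference of two
tame extensions. The Swan conductor of $\E \otimes \Lc$ at infinity is $\rk(\F)$, so that
the Grothendieck-Ogg-Shafarevich formula reads
\begin{equation}\label{euler}
-\chi_c(\A^1_{\bs},\E \otimes \Lc) = a(T,\F).
\end{equation}

\begin{lem}\label{formal}
The character $e_{\pi}(\F)$ is multiplicative in short exact sequences, and it is
$\det(\F_{\bs})^{-1}$ if $\F$ is supported on $s$. Moreover:
\begin{itemize}
\item[$(a)$] if $\G$ is lisse on $T$, then $e_{\pi}(\G)=1$ and
$e_{\pi}(\F \otimes \G) = \det(\G_{\bs})^{a(T,\F)}e_{\pi}(\F)^{\rk(\G)}$;
\item[$(b)$] if $q : T' \to T$ is a finite \'etale morphism of traits and $\F$ is a sheaf
on $T'$, then $e_{\pi}(q_*\F) = \delta_{s'/s}^{a(T',\F)}\Ver_{s'/s}(e_{\pi}(\F))$.
\end{itemize}
\end{lem}

The first two assertions are clear from \ref{extension}. In $(a)$, the sheaf
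$\E \otimes \G_{\bs}$ is a tame extension of $\F \otimes \G$. This gives the second formula
by \eqref{euler}, and the first because $R\Gamma_c(\A^1_{\bs},\Lc)=0$. In $(b)$, the direct
image of $\E$ by $\A^1_{s'} \to \A^1_s$ is a tame extension of $q_*\F$, and we apply
\eqref{detind} and \eqref{euler}. \qed

\subsection{}
For $x \in |\A|$, let $t(x) \in k(x)$ be the value of $t$ at $x$. Then $t - t(x)$ is a
uniformizer of $\A_{(x)}$, with differential $dt$. For a sheaf $\G$ on $\A_{(x)}$ we put
\[
e_x(\G) = \delta_{x/k}^{a(\A_{(x)},\G)}\Ver_{x/k}\left(e_{t-t(x)}(\G)\right).
\]
This character of $Q$ is trivial when $\G$ is lisse.

\begin{prop}\label{line}
Let $\G$ be a sheaf on $\PP$ whose restriction to $\PP_{(\infty)}$ is
$V \oplus j_!(W \otimes \Lc)$, where $V$ is a representation of $Q$, viewed as a lisse
sheaf, and $W$ is a tame sheaf on $\eta_{\infty}$. Then
\[
\varepsilon(\PP,\G) = \det(V)^{-2}\cyc^{\rk(V)}\prod_{x \in |\A|} e_x(\G).
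\]
\end{prop}

Indeed, for each of the finitely many $x \in |\A|$ at which $\G$ is not lisse, let $\E_x$
be a tame extension to $\A^1_x$ of $\G_{|\A_{(x)}}$, for the uniformizer $t-t(x)$. Let
$q_x : \A^1_x \to \A$ be the finite \'etale morphism $t \mapsto t + t(x)$, and let $\G_x$
be $q_{x*}(\E_x \otimes \Lc)$, extended by zero at infinity. By \eqref{detind} and
\eqref{euler}, we have $\varepsilon(\PP,\G_x) = e_x(\G)$.

The sheaf $\G_x$ is lisse on $\A \setminus \{x\}$. On $\A_{(x)}$ it is the sum of $\G$ and
of a lisse sheaf, as $\Lc$ is trivial on the henselization at $0$. Finally
$\G_x \otimes \Lc^{-1} = q_{x*}(\E_x \otimes \Lc_{\psi}\{t(x)\})$ is tame at infinity. Thus
the class
\[
\mathcal{H} = [\G] - [V_{\PP}] - \sum_x [\G_x]
\]
has zero stalk at $\infty$, and $\mathcal{H}_{|\A} \otimes \Lc^{-1}$ satisfies the
hypothesis of Proposition \ref{key}. Hence $\varepsilon(\PP,\mathcal{H}) = 1$. Since the
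cohomology of $V_{\PP}$ is $V$ in degree $0$ and $V(-1)$ in degree $2$, this is the stated
formula. \qed

\subsection{}\label{push}
Let $X$ be a connected smooth projective curve over $k$, and let $f : X \to \PP$ be a non
constant function all of whose poles are simple. Thus $f$ is \'etale above $\infty$, and
$df \neq 0$. Let $f_z : X_{(z)} \to \PP_{(f(z))}$ be the induced morphisms. For a sheaf
$\N$ on $X$ and $z \in |X|$, we define a character $c_z(\N)$ of $Q$ in three cases:
\begin{itemize}
\item if $z$ is not a pole, $c_z(\N) = e_{f(z)}(f_{z*}\N)$;
\item if $z$ is a pole and $\N$ is lisse at $z$,
$c_z(\N) = \Ver_{z/k}\bigl(\det(\N_{\overline{z}})^{-2}\cyc^{\rk(\N)}\bigr)$;
\item if $z$ is a pole, $\N_{\overline{z}}=0$ and $\N \otimes \Lc_{\psi}\{f\}$ is tame on
$\eta_z$, $c_z(\N)=1$.
\end{itemize}
The restriction of $f_*\N$ to $\PP_{(x)}$ is the sum of the sheaves $f_{z*}\N$ for
$f(z)=x$. So if each pole is of one of the last two kinds, Proposition \ref{line} applies to
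$f_*\N$, and gives
\begin{equation}\label{split}
\varepsilon(X,\N) = \prod_{z \in |X|} c_z(\N),
\end{equation}
with almost all factors trivial.

\begin{lem}\label{lisse}
If $\N$ is lisse at $z$, then
\[
c_z(\N) = \Ver_{z/k}(\det \N_{\overline{z}})^{v_z(df)}\, c_z(\Lambda)^{\rk(\N)}.
\]
\end{lem}

At a pole this is the definition, since $v_z(df) = -2$. At another point, write
$f_z = q \circ f_1$ with $q$ \'etale and $f_1$ totally ramified. We have
$f_{1*}\N = f_{1*}\Lambda \otimes \N_{\overline{z}}$, and $f_{1*}\Lambda$ has conductor
$v_z(df)$ by \eqref{conductor}. The formula now follows from \ref{formal}$(a)$ and $(b)$,
the exponents of the signatures being proportional to $\rk(\N)$. \qed

\section{Geometric class field theory}\label{seccft}

\subsection{}\label{mult}
A \emph{multiplicative sheaf} on a commutative $k$-group scheme $J$ is a lisse sheaf $\chi$
of rank $1$, with a symmetric and associative isomorphism
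$\chi_{uv} \cong \chi_u \otimes \chi_v$ on $J \times J$. The definition has two immediate
consequences.
\begin{itemize}
\item[$(a)$] Let $Y' \to Y$ be finite \'etale, let $u : Y' \to J$ be a morphism, and let
$\mathrm{N}(u) : Y \to J$ be its product along the fibers. Then
$\mathrm{N}(u)^{-1}\chi \cong \Ver_{Y'/Y}(u^{-1}\chi)$.
\item[$(b)$] If a morphism from a trait to $J$ sends the closed point to the unit, then the
inverse image of $\chi$ is trivial.
\end{itemize}

Let $X$ be a geometrically connected smooth projective curve over $k$, and let $D \neq 0$
be an effective divisor. Let $\Pic(X,D)$ be the group scheme of line bundles on $X$
trivialized along $D$. The Abel-Jacobi morphism $X \setminus D \to \Pic(X,D)$ sends $z$ to
$(\Ow(z),1)$.

\begin{teo}[Rosenlicht, Lang, Serre \cite{SeGA}]\label{cft}
Inverse image by the Abel-Jacobi morphism is an equivalence from the groupoid of
multiplicative sheaves on $\Pic(X,D)$ to that of lisse sheaves of rank $1$ on
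$X \setminus D$ whose Swan conductor at each point of $D$ is less than the multiplicity of
this point.
\end{teo}

For this formulation, with finite coefficients, see (\cite{Gu1}, Th.\ 1.1) or (\cite{Ta},
Th.\ 1.2). The $\ell$-adic case follows by passage to the limit. The case of $Q$-sheaves
follows by taking equivariant objects on both sides over $k'$.

\subsection{}\label{localcft}
Let $T$ be a trait with a uniformizer $t$, and take $k(s)$ as base field $k$. For
$\nu \geq 1$, let $J = \coprod_{d \in \Z} J^d$ be the group scheme with components
$J^d = \Pic^d(T,\nu s)$, so that
\[
J^d(R) = t^{-d}\,(R[t]/t^{\nu})^{\times}
\]
for a $k$-algebra $R$. Send $u \in J^d$ to the line bundle $\Ow(d[0])$ on $\PP$,
trivialized by $u$ at $0$ and by $1$ at $\infty$. This is an isomorphism from $J$ to
$\Pic(\PP,\nu[0]+[\infty])$. The function $1-z/t$ has divisor $[z]-[0]$ and value $1$ at
infinity, so the Abel-Jacobi morphism becomes
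\[
\alpha : \Gm \to J^1, \qquad \alpha(z) = 1 - z/t.
\]

Let $\M$ be a sheaf of rank $1$ on $\eta$, with $\sw(\M) < \nu$. By \ref{extension} and
\ref{cft}, there is up to isomorphism a unique multiplicative sheaf $\chi_{\M}$ on $J$ such
that $\alpha^{-1}\chi_{\M}$ restricts to $\M$ on $\eta$. Moreover $\alpha^{-1}\chi_{\M}$ is
the extension of $\M$ to $\Gm$ which is tame at infinity. This $\chi_{\M}$ is the sheaf
which occurs in $(vi)$. It is compatible with increasing $\nu$.

An element $h$ of $k((t))^{\times}$ defines a rational point of $J^{-v(h)}$. We define the
\emph{symbol} $\langle \M,h \rangle$ as the character of $Q_s$ on the stalk of $\chi_{\M}$
at $h^{-1}$. It is multiplicative in $\M$ and in $h$. If $\M$ is unramified, then
$\chi_{\M}$ is $\M_{\bs}^{\otimes d}$ on $J^d$, and
\begin{equation}\label{unramified}
\langle \M,h \rangle = \M_{\bs}^{v(h)}.
\end{equation}
Similarly, if $\M$ is $\mu$-twisted, then $\chi_{\M}$ is $\mu^d$-twisted on $J^d$, and
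$\langle \M,h \rangle$ is $\mu^{v(h)}$-twisted.

\begin{lem}\label{symbol}
The sheaf $\chi_{\M}$ and the symbol do not depend on the uniformizer. If $T' \to T$ is a
finite generically \'etale morphism of traits and $\M$ has rank $1$ on $\eta'$, then for
any meromorphic function $h \neq 0$ on $T$,
\[
\langle \Ver_{\eta'/\eta}(\M), h \rangle = \Ver_{s'/s}\langle \M,h \rangle.
\]
\end{lem}

Take $\nu$ large, and let $J'$ and $\alpha'$ be attached to $T'$ and to a uniformizer $t$.
Suppose first that $s'=s$. The chosen uniformizer of $T$ is then a series $f(t)$, say of
valuation $n$, and the inclusion of fields gives a homomorphism $\iota : J \to J'$. By
Weierstrass preparation,
\[
f(t) - z = U(z,t)P(z,t),
\]
where $U$ is a unit of $k[[z,t]]$ and $P \in k[[z]][t]$ is monic with $P(0,t)=t^n$.
Identify $T$ with $\Spec k[[z]]$. The roots of $P$ are then the conjugates of the
uniformizer of $T'$, so that $P/t^n = \mathrm{N}(\alpha'_{|\eta'})$. We obtain in
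$J'(\eta)$ the identity
\[
\iota \circ \alpha_{|\eta} = 1 - \frac{z}{f(t)} =
\frac{U(z,t)}{U(0,t)} \cdot \mathrm{N}(\alpha'_{|\eta'}).
\]
The first factor on the right extends to $T$, and sends the closed point to the unit. By
\ref{mult}, the inverse image of $\iota^{-1}\chi_{\M}$ by $\alpha_{|\eta}$ is
$\Ver_{\eta'/\eta}(\M)$. In other words,
$\iota^{-1}\chi_{\M} \cong \chi_{\Ver_{\eta'/\eta}(\M)}$. For $T'=T$ this is the first
assertion, and in general it gives the second one when $s'=s$.

By transitivity it remains to treat an \'etale morphism $T' \to T$. With the same
uniformizer on both traits we have $J' = J \times_s s'$. The multiplicative sheaf
$\Ver_{J'/J}(\chi_{\M})$ has inverse image $\Ver_{\eta'/\eta}(\M)$ on $\eta$, and we
conclude by taking its stalk at $h^{-1}$. \qed

\section{The change of variable formula}\label{secchange}

\begin{teo}\label{change}
Let $f : T' \to T$ be a finite generically \'etale morphism of traits, with trivial residue
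extension, and let $\pi,\pi'$ be uniformizers of $T,T'$. For any sheaf $\F$ on $T'$,
\[
e_{\pi}(f_*\F) = e_{\pi}(f_*\Lambda)^{\rk(\F)}
\left\langle \det \F_{\eta'}, \frac{d\pi}{d\pi'} \right\rangle e_{\pi'}(\F).
\]
\end{teo}

We take $k(s)$ as base field, and use $\pi$ and $\pi'$ to identify both traits with
$T = \Spec k[[t]]$. Then $f$ is a series in $tk[[t]]$ with $f' \neq 0$, and the formula to
be proved is \eqref{introformula}, where $e = e_t$. We first show that $f$ can be
perturbed, by an argument in the style of Krasner's lemma.

\begin{lem}\label{approx}
Given $f$ and $\F$, there is an integer $n$ such that $g_*\F \cong f_*\F$ for every series
$g \equiv f \bmod t^n$.
\end{lem}

Wild inertia acts on $\F_{\be}$ through a finite quotient. So there is a finite Galois
extension $L = k_L((\varpi))$ of $K = k((t))$ over which $\F$ is tame. Write
$f = h(\varpi)$, with $h$ a series over $k_L$. Since $L/K$ is separable and $f' \neq 0$,
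the valuation $d$ of $h'(\varpi)$ is finite. We take $n = 2d+2$.

By Hensel's lemma, the equation $h(\varpi_1) = g$ has a unique solution
$\varpi_1 \equiv \varpi \bmod \varpi^{d+2}$. Thus there is a unique $k_L$-automorphism
$\sigma$ of $\Ow_L$ which sends $f$ to $g$ and is the identity modulo $\varpi^{d+2}$. It has
a unique extension to the maximal tame extension $L^{\mathrm{t}}$ of $L$ which fixes $\bk$
and is such that $\sigma(b)/b$ has residue $1$ for all $b \neq 0$. Namely, for $m$ prime to
$p$, it multiplies $\varpi^{1/m}$ by the $m$-th root of $\varpi_1/\varpi$ whose residue
is $1$.

The conditions which characterize $\sigma$ are stable under conjugation by
$\Gal(L^{\mathrm{t}}/K)$, so $\sigma$ commutes with this group. It therefore preserves $K$
and defines an automorphism of $T$, with $g = f \circ \sigma$. The sheaf $\F$ is described
by a map $\F_{\bs} \to \F_{\be}$ of representations of
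$\Gal(L^{\mathrm{t}}/K) \times_{G_k} Q$, a group on which $\sigma$ acts trivially. Hence
$\sigma_*\F \cong \F$, and $g_*\F \cong f_*\F$. \qed

\subsection{}\label{changeproof}
Let us prove Theorem \ref{change}. Apply Lemma \ref{approx} to $\F$ and to $\Lambda$, and
note that the symbol depends only on the image of $f'$ in $J(k)$. We see that, for $n$
large, neither side of \eqref{introformula} changes when $f$ is modified modulo $t^n$.
Choose such an $n$ prime to $p$. We may then assume that
\[
f = t + \frac{P(t)}{1-t^n}, \qquad P \in tk[t], \quad \deg P < n.
\]
This rational function has simple poles, and $f-t$ and $f'-1$ vanish at infinity.

Let $r = \rk(\F)$, and let $\E$ be a tame extension of $\F$. We apply \eqref{split} to
$f : \PP \to \PP$ and to $\E \otimes \Lc$, extended by zero. The factor at $\infty$ is
trivial, since $\E \otimes \Lc_{\psi}\{f-t\}$ is tame there. The other poles lie in $\Gm$,
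where the sheaf is lisse. The factor at $0$ is $e(f_*\F)$. Thus
\[
e(\F) = e(f_*\F)\prod_{z \in |\Gm|} c_z(\E \otimes \Lc).
\]
For the constant sheaf, this reads $1 = e(f_*\Lambda)\prod_z c_z(\Lc)$. Dividing by the
$r$-th power of the latter identity and using Lemma \ref{lisse}, we get
\begin{equation}\label{almost}
e(\F) = e(f_*\F)\, e(f_*\Lambda)^{-r}
\prod_{z \in |\Gm|} \Ver_{z/k}(\det \E_{\overline{z}})^{v_z(f')}.
\end{equation}
On the other hand, a rational function with value $1$ at infinity is determined by its
divisor on $\Gm$, whence
\[
f' = \prod_{z \in \bk^{\times}} (1-z/t)^{v_z(f')}
= \prod_{z \in \bk^{\times}} \alpha(z)^{v_z(f')}.
\]
By \ref{localcft}, the sheaf $\det \E$ on $\Gm$ is $\alpha^{-1}\chi_{\det \F_{\eta}}$. By
\ref{mult}$(a)$, the product in \eqref{almost} is therefore the stalk of
$\chi_{\det \F_{\eta}}$ at $f'$, which is $\langle \det \F_{\eta}, f' \rangle^{-1}$. \qed

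\begin{exemple}
Let $k = \mathbb{F}_p$ with $p$ odd. For a character $\theta$ of $k^{\times}$, put
$\tau(\theta) = -\sum_{x \neq 0}\theta(x)\psi(-x)$, and let $\rho$ be the quadratic
character. Take $f=t^2$, and for $\F$ the Kummer sheaf of $\theta^2$, extended by zero.
Evaluated at the Frobenius element, Theorem \ref{change} is the Hasse-Davenport relation
$\tau(\theta)\tau(\theta\rho) = \tau(\rho)\,\theta(4)^{-1}\tau(\theta^2)$.
\end{exemple}

\section{Geometric local \texorpdfstring{$\varepsilon$}{epsilon}-factors: existence}
\label{secexist}

\begin{defi}[\cite{Gu}, 9.2]\label{defeps}
For a quadruple $(T,\F,\omega,\bs)$ and a uniformizer $\pi$ of $T$, we put
\[
\varepsilon_{\bs}(T,\F,\omega) =
\left\langle \det \F_{\eta}, \frac{\omega}{d\pi} \right\rangle
\cyc^{-v(\omega)\rk(\F)}\, e_{\pi}(\F).
\]
\end{defi}

This does not depend on $\pi$: apply Theorem \ref{change} to the identity of $T$, and recall
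that $e_{\pi}(\Lambda)=1$. It follows from the definition that
\begin{equation}\label{form}
\varepsilon_{\bs}(T,\F,h\omega) = \langle \det \F_{\eta},h \rangle\,
\cyc^{-v(h)\rk(\F)}\, \varepsilon_{\bs}(T,\F,\omega).
\end{equation}
If $\F$ is lisse, then \ref{formal}$(a)$ and \eqref{unramified} give
\begin{equation}\label{epslisse}
\varepsilon_{\bs}(T,\F,\omega) = \left(\det(\F_{\bs})\,\cyc^{-\rk(\F)}\right)^{v(\omega)}.
\end{equation}

\begin{prop}\label{induction}
Let $f : T' \to T$ be a finite generically \'etale morphism of traits, and let
$\omega \neq 0$ be a meromorphic $1$-form on $T$. There is a character $\lambda_f(\omega)$
such that the formula of $(v)$ holds for all sheaves $\F$ on $T'$.
\end{prop}

For two characters which depend on $\F$, write $A \sim B$ if $A/B = c^{\rk(\F)}$ with $c$
independent of $\F$. Factor $f$ as a totally ramified morphism $f_1 : T' \to T_1$ followed
by an \'etale one. Choose uniformizers $\pi,\pi'$ of $T,T'$, and put $h = \omega/d\pi$ and
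$\M = \det \F_{\eta'}$. By \eqref{detind} and Lemma \ref{symbol},
\[
\langle \det (f_*\F)_{\eta},h \rangle \sim \Ver_{s'/s}\langle \M,h \rangle.
\]
By \ref{formal}$(b)$ and Theorem \ref{change},
\[
e_{\pi}(f_*\F) \sim \delta_{s'/s}^{a(T_1,f_{1*}\F)}
\Ver_{s'/s}\left(\langle \M, d\pi/d\pi' \rangle\, e_{\pi'}(\F)\right).
\]
By \eqref{conductor}, the exponent is $a(T',\F,f^*d\pi)$, which differs from
$a(T',\F,f^*\omega)$ by a fixed multiple of $\rk(\F)$. The cyclotomic factors in
\ref{defeps} are $\sim 1$. Since $h \cdot d\pi/d\pi' = f^*\omega/d\pi'$, the product of the
two relations is the desired formula. \qed

\subsection{}
Let $\N$ be a lisse sheaf on a smooth curve $U$ over $\bk$, such that $R\Gamma_c(U,\N)$ is
concentrated in degree $1$. Let $\sigma : U^{\nu} \to \Sym^{\nu}U$ be the quotient by the
symmetric group $\mathfrak{S}_{\nu}$, and put
$\N^{(\nu)} = (\sigma_*\N^{\boxtimes \nu})^{\mathfrak{S}_{\nu}}$. There is a functorial
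isomorphism
\begin{equation}\label{kunneth}
R\Gamma_c(\Sym^{\nu}U,\N^{(\nu)}) \cong
\Bigl(\textstyle\bigwedge^{\nu}H^1_c(U,\N)\Bigr)[-\nu].
\end{equation}
Over $\Ql$, it is obtained by taking invariants in the K\"unneth formula. In general, it is
the symmetric K\"unneth formula (\cite{SGA4}, XVII 5.5.21) combined with (\cite{Il},
I.4.3.2.1).

\begin{prop}\label{rankone}
Let $\M$ be a sheaf of rank $1$ on $\eta$, with Swan conductor $\nu-1$. The complex
\[
R\Gamma_c\left(\Pic^{\nu+v(\omega)}(T,\nu s)_{\bs},\
\chi_{\M} \otimes \Lc_{\psi}\{\Res_{\omega}\}(-v(\omega))\right)
\]
is a line placed in degree $\nu$, with character $\varepsilon_{\bs}(T,j_!\M,\omega)$.
\end{prop}

We use the notation of \ref{localcft}. Write $\omega = h\,dt$. Multiplication by $h^{-1}$
is an isomorphism $J^{\nu} \to J^{\nu+v(h)}$, which pulls back $\Res_{\omega}$ to
$\Res_{dt}$, and $\chi_{\M}$ to $\langle \M,h \rangle \otimes \chi_{\M}$. In view of
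\eqref{form}, we may assume that $\omega = dt$.

Consider the morphism
\[
\sigma : \Gm^{\nu} \to J^{\nu}, \qquad
(z_1,\dots,z_{\nu}) \mapsto \prod_{i=1}^{\nu}(1-z_i/t).
\]
The coordinates on $J^{\nu}$ are the coefficients of $t^{-1},\dots,t^{-\nu}$, the last one
being invertible. Up to sign, $\sigma$ pulls them back to the elementary symmetric functions
of the $z_i$. So $\sigma$ identifies $J^{\nu}$ with $\Sym^{\nu}\Gm$, and
$\Res_{dt} \circ\, \sigma = -\sum_i z_i$.

Put $\N = \alpha^{-1}\chi_{\M} \otimes \Lc$. Since $\chi_{\M}$ and $\Lc_{\psi}$ are
multiplicative, the inverse image of $\chi_{\M} \otimes \Lc_{\psi}\{\Res_{dt}\}$ by $\sigma$
is $\N^{\boxtimes \nu}$, compatibly with the action of $\mathfrak{S}_{\nu}$. As
$(\sigma_*\Lambda)^{\mathfrak{S}_{\nu}} = \Lambda$, it follows that
$\chi_{\M} \otimes \Lc_{\psi}\{\Res_{dt}\} \cong \N^{(\nu)}$. The sheaf $\N$ is lisse of
rank $1$ and wildly ramified at infinity, so its compactly supported cohomology lies in
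degree $1$. By \eqref{euler} and \ref{defe}, this cohomology has dimension $\nu$ and
determinant $e_t(j_!\M)$. We conclude by \eqref{kunneth}. \qed

\subsection{}\label{existence}
We now prove the existence part of Theorem \ref{main}. Given a quadruple twisted by $\mu$,
we take $k(s)$ as base field, and we regard the character of Definition \ref{defeps} as a
map on $G_s$, as in \ref{twisted}.

Let first $\Lambda$ be a field. Properties $(i)$, $(ii)$ and $(viii')$ are clear, since the
definition depends on no choice and involves only $k(s)$. Properties $(iii)$, $(iv)$ and
$(vii)$ follow from Lemma \ref{formal} and \eqref{unramified}. The formulas of $(v)$ and
$(vi)$ are Propositions \ref{induction} and \ref{rankone}. An element $\zeta$ of $Z$ acts on
$e_{\pi}(\F)$ by $\zeta^{a(T,\F)}$, by \eqref{euler}, and on the symbol by
$\zeta^{\rk(\F)v(\omega)}$. Hence $(ix)$ follows from \eqref{coboundary}.

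For $\Lambda = \Zl$, we use the same definition, with the tame extension given by the
retraction in \ref{extension}. The complex in \ref{defe} is then perfect, and both this
complex and the sheaf $\chi_{\det \F_{\eta}}$ commute with change of coefficients. This
proves $(viii)$. The other formulas follow from the case of $\Ql$, because
$\Zl^{\times} \subset \Ql^{\times}$. The group in $(vi)$ is free of rank $1$, since it comes
from a perfect complex whose reduction is a line in degree $\nu$.

Finally, $\lambda_f(\omega)$ is computed by taking $\F = \Lambda$ in $(v)$. It is thus a
character of $G_s$ which does not depend on the twist, and by $(viii)$ it comes from one
and the same homomorphism $G_s \to \Zl^{\times}$ for the three coefficient rings. \qed

\begin{rema}\label{torsion}
If $\Zl$-sheaves with torsion are admitted, then $(iv)$ forces one to read $(viii)$ with the
derived tensor product. The theorem remains true, the factor of $\F$ being that of
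$\F \otimes \Ql$. Indeed, on a torsion sheaf, the kernel and the cokernel of a uniformizer
of the coefficient ring have the same class in $K_0$.
\end{rema}

\section{Geometric local \texorpdfstring{$\varepsilon$}{epsilon}-factors: uniqueness}
\label{secunique}

\subsection{}\label{brauer}
We use two forms of Brauer's theorem for the Grothendieck group of representations of a
finite group.
\begin{itemize}
\item[$(a)$] It is generated by representations induced from nilpotent subgroups
(\cite{SeRL}, 10.5).
\item[$(b)$] It is generated by the trivial representation and by the differences
$\Ind(\theta) - \Ind(1)$, with $\theta$ a character of rank $1$ of a subgroup
(\cite{De73}, 1.5).
\end{itemize}
These statements hold over $\Ql$. We apply them only to permutation representations, and the
resulting identities hold over $\Fl$ by reduction.

\begin{lem}\label{generation}
Let $T$ be a trait and let $\mu$ be a unitary cocycle on $G_s$. The Grothendieck group of
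$\mu$-twisted sheaves on $\eta$ is generated by the direct images, from finite separable
extensions $\eta'$ of $\eta$, of sheaves $\theta \otimes W$, where $\theta$ is untwisted of
rank $1$ and $W$ is $\mu$-twisted and unramified.
\end{lem}

Let $V$ be a $\mu$-twisted sheaf on $\eta$, viewed as a representation of
$G = G_{\eta} \times_{G_s} Q$, and let $P \subset I \subset G$ be the wild inertia and
inertia groups. Choose a finite Galois extension $L$ of $k(\eta)$ over which $V$ is tame.
Apply \ref{brauer}$(a)$ to the trivial representation of $\Gal(L/k(\eta))$ and tensor with
$V$. By the projection formula, we are reduced to the case where this group is nilpotent.
Its chief factors are then cyclic, and $I/P$ is procyclic. Starting with the wild inertia
group $I_0$ of $L$, we therefore find a chain
\[
I_0 \subset I_1 \subset \dots \subset I_m = I
\]
of closed normal subgroups of $G$, with procyclic quotients, such that $I_0$ acts trivially
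on $V$. The existence of such a chain is inherited by subquotients of $V$, and by its
restrictions to open subgroups. We prove the lemma for all $V$ which admit such a chain, by
induction on the dimension. We may assume that $V$ is irreducible.

Suppose that $I$ does not act by scalars, and let $I_i$ be the first term of the chain which
does not. Its image is topologically generated by scalars and by one more element, hence is
commutative. The sum of the eigenspaces of $I_i$ is thus non zero. It is stable under $G$,
so it is $V$. There are at least two eigenspaces, and $G$ permutes them transitively. So $V$
is induced from one of them, whose stabilizer is open and contains $Z$, and the induction
hypothesis applies.

Suppose now that $I$ acts by a scalar character, which is necessarily invariant under
conjugation. The projection $G_{\eta} \to G_s$ has a continuous homomorphic section: compose
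the section of $\pi_1(\mathbb{G}_{m,s}) \to G_s$ given by the point $1$ with the retraction
of \ref{GK}. Hence the character extends to a character $\theta$ of
$G_{\eta} = I \rtimes G_s$, and $W = \theta^{-1} \otimes V$ is unramified. \qed

\subsection{}\label{uniqueness}
Let us prove the uniqueness in Theorem \ref{main}. By $(viii)$ we may assume that $\Lambda$
is a field. Consider two theories. By $(iii)$ and $(iv)$, it is enough to show that they
agree on the sheaves $j_!V$, and each of them is multiplicative in the class of $V$.

They agree in rank $1$ by $(vi)$. By $(v)$ they agree on the differences
$\Ind(\theta)-\Ind(1)$, for which the factors $\lambda$ cancel. By \ref{brauer}$(b)$, they
agree on all permutation representations of $G_{\eta}$. Applying $(v)$ to the constant sheaf
on $\eta'$, extended by zero, we see that they have the same $\lambda_f(\omega)$, as a map
to $\Lambda^{\times}$, for all $f$ and $\omega$. Consequently, if they agree on a sheaf,
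they agree on its direct images. They agree on the sheaves $\theta \otimes W$ of Lemma
\ref{generation}, by $(vi)$ and $(vii)$, and so they agree everywhere. \qed

\section{The product formula}\label{secproduct}

Let $X$ be a connected smooth projective curve over $k$. In order to change the form
$\omega$, we need the reciprocity law of class field theory, which we deduce from
Theorem \ref{cft}.

\begin{lem}\label{reciprocity}
If $\M$ is lisse of rank $1$ on a dense open subset of $X$, and if $h \in k(X)^{\times}$,
then
\[
\prod_{x \in |X|}\Ver_{x/k}\langle \M_{\eta_x},h \rangle = 1.
\]
\end{lem}

By transitivity of the transfer, we may assume that $X$ is geometrically connected. Choose
an effective divisor $D \neq 0$, containing the zeros and poles of $h$, such that $\M$ comes
from a multiplicative sheaf $\chi$ on $\Pic(X,D)$. The factors outside $D$ are trivial by
\eqref{unramified}. For a point $x$ of multiplicity $\nu$ in $D$, let $J_x$ be the group of
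\ref{localcft} for $X_{(x)}$. Work over $k(x)$, so that $x$ is rational, and let
$\tau_x : J_x \to \Pic(X,D)$ send $u \in J_x^d$ to $\Ow(d[x])$, trivialized by $u$ at $x$
and by $1$ on the rest of $D$.

We claim that $\tau_x^{-1}\chi \cong \chi_{\M_{\eta_x}}$. Let $t$ be a local coordinate at
$x$, let $\xi$ be the tautological $X_{(x)}$-point of $X$, and put $z = t(\xi)$. The line
bundle $\Ow([\xi]-[x])$, trivialized by $t/(t-z)$ at $x$ and by $1$ on the rest of $D$,
defines a morphism $\beta : X_{(x)} \to \Pic(X,D)$ which sends the closed point to the unit.
On $\eta_x$, the Abel-Jacobi morphism is $\beta \cdot \tau_x(1-z/t)$. The claim follows by
\ref{mult}$(b)$.

By \ref{mult}$(a)$, the product in the lemma is thus the inverse of the stalk of $\chi$ at
the product of the points $\tau_x(h)$ and of their conjugates. This point is the line bundle
$\Ow(-\mathrm{div}\, h)$, trivialized along $D$ by its global generator $h$, so it is the
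unit. \qed

\subsection{}\label{productproof}
We now prove Theorem \ref{product}. Let $r = \rk(\F)$, and let $b_z(\F)$ be the factor
indexed by $z$ on the right side. Almost all these factors are trivial by \eqref{epslisse}.
Their product is independent of $\omega$, by \eqref{form} and Lemma \ref{reciprocity}, since
a principal divisor has degree $0$.

The theorem holds for $\F = \Lambda$. It suffices to check this over $\Ql$, by $(viii)$. The
determinants of $H^0$ and $H^2$ have product $\cyc^{-N}$, and the alternating Poincar\'e
pairing gives $\det H^1 = \cyc^{-Ng}$. So the left side is $\cyc^{N(1-g)}$. By
\eqref{epslisse}, the right side is $\cyc^{N(g-1) - N(2g-2)}$, which is the same.

In general, the Riemann-Roch theorem provides a non constant function $f$ on $X$ whose poles
are simple and lie where $\F$ is lisse. Take $\omega = df$. By \eqref{split}, applied to
$\F$ and to $\Lambda$, it remains to show that
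\[
c_z(\F)\,c_z(\Lambda)^{-r} = b_z(\F)\,b_z(\Lambda)^{-r}
\]
for every $z \in |X|$. At a pole, this follows from Lemma \ref{lisse} and \eqref{epslisse}.
At another point, put $x = f(z)$ and $a = a(X_{(z)},\F,df)$. Since $e_{t-t(x)}$ is the
$\varepsilon$-factor for the form $dt$, Proposition \ref{induction} and \eqref{conductor}
give, with the notation $\sim$ of \ref{induction},
\[
c_z(\F) \sim \delta_{x/k}^{[z:x]a}\,
\Ver_{x/k}\left(\delta_{z/x}^{a}
\Ver_{z/x}\bigl(\varepsilon_{\overline{z}}(X_{(z)},\F,df)\bigr)\right).
\]
We have $\delta_{z/k} = \delta_{x/k}^{[z:x]}\Ver_{x/k}(\delta_{z/x})$ by \eqref{detind}, so
the right side is $\delta_{z/k}^{r v_z(df)}\, b_z(\F)$. Thus $c_z(\F) \sim b_z(\F)$, which
is the required identity. \qed

\begin{thebibliography}{SGA4$\frac12$}

\bibitem[De73]{De73} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des
fonctions $L$}, in: Modular functions of one variable II, Lecture Notes in Math. 349,
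Springer, 1973, 501--597.

\bibitem[De74]{De74} P. Deligne, letter to J.-P. Serre (1974), appendix to S. Bloch and
H. Esnault, \emph{Gauss-Manin determinants for rank $1$ irregular connections on curves},
Math. Ann. 321 (2001), 15--87.

\bibitem[Gu19a]{Gu} Q. Guignard, \emph{Geometric local $\varepsilon$-factors},
arXiv:1902.06523.

\bibitem[Gu19b]{Gu1} Q. Guignard, \emph{On the ramified class field theory of relative
curves}, Algebra Number Theory 13 (2019), 1299--1326.

\bibitem[Gu19c]{Gu2} Q. Guignard, \emph{Geometric local $\varepsilon$-factors in higher
dimensions}, arXiv:1908.05888.

\bibitem[Il71]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes
in Math. 239, Springer, 1971.

\bibitem[Ka86]{Ka86} N. M. Katz, \emph{Local-to-global extensions of representations of
fundamental groups}, Ann. Inst. Fourier 36 (1986), no. 4, 69--106.

\bibitem[Ka88]{Ka88} N. M. Katz, \emph{Travaux de Laumon}, S\'eminaire Bourbaki, exp. 691,
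Ast\'erisque 161--162 (1988), 105--132.

\bibitem[KL85]{KL} N. M. Katz and G. Laumon, \emph{Transformation de Fourier et majoration
de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985), 145--202.

\bibitem[La87]{La87} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem[OR23]{OR} F. Orgogozo and J. Riou, \emph{Cycle caract\'eristique sur une puissance
sym\'etrique d'une courbe et d\'eterminant de la cohomologie \'etale}, arXiv:2312.07776.

\bibitem[Se59]{SeGA} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann,
1959.

\bibitem[Se68]{SeCL} J.-P. Serre, \emph{Corps locaux}, Hermann, 1968.

\bibitem[Se77]{SeRL} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate
Texts in Math. 42, Springer, 1977.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos
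et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA4$\frac12$]{SGA412} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in
Math. 569, Springer, 1977.

\bibitem[SGA5]{SGA5} A. Grothendieck, \emph{Cohomologie $\ell$-adique et fonctions $L$},
Lecture Notes in Math. 589, Springer, 1977.

\bibitem[SGA7]{SGA7} P. Deligne and N. M. Katz, \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Ta19]{Ta} D. Takeuchi, \emph{Blow-ups and class field theory for curves}, Algebra
Number Theory 13 (2019), 1327--1351; arXiv:1804.02136.

\bibitem[Ue26a]{Ue1} F. Ueda, \emph{A local proof of Langlands's First Main Lemma for local
epsilon factors over nonarchimedean local fields}, arXiv:2610.10583.

\bibitem[Ue26b]{Ue2} F. Ueda, \emph{A local proof of Langlands's Second Main Lemma for local
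epsilon factors over nonarchimedean local fields}, arXiv:2609.13960.

\bibitem[Ya07]{Ya3} S. Yasuda, \emph{Local $\varepsilon_0$-characters in torsion rings},
J. Th\'eor. Nombres Bordeaux 19 (2007), 763--797.

\bibitem[Ya09a]{Ya1} S. Yasuda, \emph{Local constants in torsion rings}, J. Math. Sci. Univ.
Tokyo 16 (2009), 125--197.

\bibitem[Ya09b]{Ya2} S. Yasuda, \emph{The product formula for local constants in torsion
rings}, J. Math. Sci. Univ. Tokyo 16 (2009), 199--230.

\end{thebibliography}

\end{document}
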